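# A short proof of the variance formula for Bures–Hall entanglement entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Wei's formula for the variance of the von Neumann entropy over the Bures–Hall measure. An integration-by-parts identity for independent gamma variables reduces the second moment to two terms. Up to a common trigamma factor, these are the two terms that give the mean purity. The same identity gives a finite formula for every moment of the entropy.

## 1. The theorem and previous work

Let $m\ge1$ be an integer and let $\alpha>-1$ be real. Put
$$
n=m+\alpha+\tfrac12,\qquad d=\tfrac12m(2n-m).
$$
The Bures–Hall measure is the probability measure on the simplex $\{\lambda_i>0,\ \sum_i\lambda_i=1\}$ with density proportional to
$$
\prod_{1\le i<j\le m}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}\prod_{i=1}^m\lambda_i^\alpha .
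$$
In the physical case $n\ge m$ is an integer, and $m,n$ are the dimensions of the two subsystems. The von Neumann entropy is $S=-\sum_i\lambda_i\ln\lambda_i$, and the purity is $P=\sum_i\lambda_i^2$. We write $\psi=\Gamma'/\Gamma$, so that $\psi'$ is the trigamma function.

**Theorem** (Wei [1]). *For all $m\ge1$ and $\alpha>-1$,*
$$
\operatorname{Var}S=-\psi'\Big(mn-\frac{m^2}{2}+1\Big)+\frac{2n(2n+m)-m^2+1}{2n(2mn-m^2+2)}\,\psi'\Big(n+\frac12\Big). \tag{1}
$$

**Previous work.** The proof in [1] is the only earlier proof of (1) that I know of. It starts from the correlation kernels of Forrester and Kieburg [2], written in terms of Meijer $G$-functions. It then evaluates four kernel integrals by polygamma summation identities. The results require three tables of coefficients, and all but three terms cancel at the end.

That proof also uses the formula for $\mathbb ES$. The formulas for $\mathbb ES$ and $\mathbb EP$ were conjectured by Sarkar and Kumar [3] and proved by Wei [4]. These two means were rederived in 2026, from a recurrence for spectral moments [5] and from a Toda-type lattice equation [6]. The third cumulant was computed in [7] by the method of [1]. A summation-free method for cumulants of all orders is available for the Hilbert–Schmidt measure [8]. Finding a Bures–Hall counterpart is listed as an open problem in [9].

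**What is new.** The new ingredient is the Lemma in Section 2. It leads directly to
$$
\operatorname{Var}S=\psi'\big(n+\tfrac12\big)\,\mathbb EP-\psi'(d+1), \tag{2}
$$
before either side has been evaluated. Two telescoping products then give $\mathbb EP$, and hence (1).

The proof uses no correlation kernels, biorthogonal polynomials, Meijer $G$-functions or polygamma summation identities. It assumes no result about the ensemble, not even its normalizing constant or the two means.

Two standard ideas are borrowed, and both are proved where they are used. The first is the removal of the trace constraint, as in Page [10] and in [1]. The second is Schur's Pfaffian identity [11], which was applied to this ensemble in [2]. Homogeneity and cancellation of the denominator $x+y$, which we use in the Lemma, also underlie the computation of the means in [6].

## 2. An identity for independent gamma variables

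For $a>0$, let $G_a$ be a random variable with density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$. Fix a real constant $c$, to be chosen later, and set
$$
\tau(x)=x(\ln x-c),\qquad \mu_k(a)=\mathbb E\big[\tau(G_a)^k\big].
$$
Differentiating Euler's integral for $\Gamma$ gives
$$
\mu_1(a)=a\big(\psi(a+1)-c\big),\qquad
\mu_2(a)=a(a+1)\Big[\big(\psi(a+2)-c\big)^2+\psi'(a+2)\Big]. \tag{3}
$$
The recurrence $\psi(z+1)=\psi(z)+1/z$ and its derivative give
$$
\big(\psi(a+2)-\psi(a+1)\big)^2+\psi'(a+2)=\psi'(a+1). \tag{4}
$$

For positive arguments define
$$
q(x,y)=\frac{y-x}{y+x},\qquad
Q(x_1,\dots,x_m)=\prod_{i<j}q(x_i,x_j),\qquad
T(x_1,\dots,x_m)=\sum_j\tau(x_j).
$$
Empty products equal $1$. The function $Q$ is bounded and antisymmetric. In particular, it vanishes when two of its arguments coincide.

Below, $\mathbf k=(k_1,\dots,k_m)$ ranges over vectors of nonnegative integers, and $|\mathbf k|=\sum_jk_j$.

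**Lemma.** *Let $\mathbf a\in(0,\infty)^m$, and let $\mathbf X=(X_1,\dots,X_m)$ have independent entries $X_j\sim G_{a_j}$. For every integer $N\ge0$,*
$$
\mathbb E\big[Q(\mathbf X)\,T(\mathbf X)^N\big]
=N!\sum_{|\mathbf k|=N}Q(\mathbf a+\mathbf k)\prod_{j=1}^m\frac{\mu_{k_j}(a_j)}{k_j!}. \tag{5}
$$
*In particular, $\mathbb E\,Q(\mathbf X)=Q(\mathbf a)$.*

**Proof.** For $m=1$ this is the definition of $\mu_N$.

*Two variables.* Let $X\sim G_a$ and $Y\sim G_b$ be independent. Integration by parts gives the usual Stein identity
$$
\mathbb E[Xf(X)]=\mathbb E[af(X)+Xf'(X)]. \tag{6}
$$
In each application, $f$ and $xf'$ are bounded by polynomials, so the integrals converge and the boundary terms vanish.

Since $x\tau'(x)=\tau(x)+x$, taking $f=\tau^k$ gives
$$
\mathbb E\big[X\big(\tau(X)^k-k\tau(X)^{k-1}\big)\big]=(a+k)\mu_k(a). \tag{7}
$$
Here and below, $ku^{k-1}$ means $0$ when $k=0$.

Write $T=\tau(X)+\tau(Y)$ and $U=T^N-NT^{N-1}$. By the binomial theorem,
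$$
U=\sum_{k+l=N}\binom Nk\big(\tau(X)^k-k\tau(X)^{k-1}\big)\tau(Y)^l,
$$
and the same holds with $X$ and $Y$ exchanged. Using (7) to compute $\mathbb E[XU]$ and $\mathbb E[YU]$, we get
$$
\mathbb E[(Y-X)U]=\sum_{k+l=N}\binom Nk\big((b+l)-(a+k)\big)\mu_k(a)\mu_l(b). \tag{8}
$$

Since $q$ is homogeneous of degree $0$,
$$
(x\partial_x+y\partial_y)(qT^N)=NqT^{N-1}(T+x+y).
$$
Apply (6) to $qT^N$ in each of the two variables and add the results. This gives
$$
(a+b+N)\,\mathbb E[q(X,Y)T^N]=\mathbb E[(X+Y)\,q(X,Y)\,U]=\mathbb E[(Y-X)U].
$$
Insert (8) and divide by $a+b+N=(a+k)+(b+l)$. The result is (5) for $m=2$.

*Any number of variables.* Call a bounded function $F$ of the variables $(x_j)_{j\in I}$ *good* if (5), in those variables, holds for all $N$ with $F$ in place of $Q$. Equivalently, as formal power series in $t$,
$$
\mathbb E\Big[F(\mathbf X_I)\prod_{j\in I}e^{t\tau(X_j)}\Big]
=\sum_{\mathbf k\in\mathbb Z_{\ge0}^I}F(\mathbf a_I+\mathbf k)\prod_{j\in I}\frac{t^{k_j}\mu_{k_j}(a_j)}{k_j!}.
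$$
Constants are good, and we have just shown that $q$ is good. Linear combinations of good functions of the same variables are good. A product of good functions of disjoint sets of variables is good, because both sides factor.

Hence $Q$ is good, by induction on $m$ and the following recursive form of Schur's identity:
$$
Q(x_1,\dots,x_m)=\varepsilon\,Q(x_2,\dots,x_m)+\sum_{j=2}^m(-1)^jq(x_1,x_j)\,Q(x_2,\dots,\widehat{x_j},\dots,x_m). \tag{9}
$$
Here the hat marks an omitted variable, and $\varepsilon$ is $1$ for odd $m$ and $0$ for even $m$.

To prove (9), we may assume by continuity that $x_2,\dots,x_m$ are distinct. Partial fractions in $z$ give
$$
\prod_{j=2}^mq(z,x_j)=C+\sum_{j=2}^mC_j\,q(z,x_j).
$$
Comparing the simple poles at $z=-x_j$ shows that
$$
C_j=\prod_{i\ge2,\ i\ne j}\frac1{q(x_j,x_i)}=(-1)^j\,\frac{Q(x_2,\dots,\widehat{x_j},\dots,x_m)}{Q(x_2,\dots,x_m)}.
$$
Adding the values at $z=0$ and $z=\infty$ gives $2C=1+(-1)^{m-1}$, so $C=\varepsilon$. Now set $z=x_1$ and multiply by $Q(x_2,\dots,x_m)$. ∎

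## 3. Proof of the theorem

From now on take
$$
a_j=\alpha+j\quad(1\le j\le m),\qquad c=\psi(a_m+1)=\psi\big(n+\tfrac12\big).
$$
Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis vectors.

### Step 1. Passing to independent variables

Let $\langle\cdot\rangle$ denote expectation for the probability density on $(0,\infty)^m$ proportional to
$$
\prod_{i<j}\frac{(x_i-x_j)^2}{x_i+x_j}\prod_ix_i^\alpha e^{-x_i}
=Q(\mathbf x)\,\det\big(x_i^{\,j-1}\big)_{i,j=1}^m\prod_ix_i^\alpha e^{-x_i}.
$$
Substitute $\mathbf x=\theta\boldsymbol\lambda$, where $\theta=\sum_ix_i$. Including the Jacobian, the power of $\theta$ is $\binom m2+m\alpha+m-1=d-1$. Thus $\theta\sim G_d$, the vector $\boldsymbol\lambda$ has the Bures–Hall law, and the two are independent. Moreover,
$$
T(\mathbf x)=\theta(\ln\theta-c-S),\qquad
\Big\langle\sum_jx_j^2\Big\rangle=d(d+1)\,\mathbb EP. \tag{10}
$$

To average a symmetric function $\varphi$, expand the Vandermonde determinant. Since $Q$ is antisymmetric, all $m!$ terms contribute the same amount as the diagonal term $\prod_jx_j^{j-1}$. Therefore, with $\mathbf X$ as in the Lemma,
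$$
\langle\varphi\rangle=\frac{\mathbb E[Q(\mathbf X)\varphi(\mathbf X)]}{\mathbb E\,Q(\mathbf X)}=\frac{\mathbb E[Q(\mathbf X)\varphi(\mathbf X)]}{Q(\mathbf a)}. \tag{11}
$$

### Step 2. Only two terms survive

Consider a term of (5) with $\mathbf k\neq0$ and all $k_i\le1$. Let $j$ be the largest index with $k_j=1$.

- If $j<m$, entries $j$ and $j+1$ of $\mathbf a+\mathbf k$ coincide, so $Q(\mathbf a+\mathbf k)=0$.
- If $j=m$, the term contains the factor $\mu_1(a_m)$, which is $0$ by (3) and the choice of $c$.

All such terms therefore vanish. Taking $N=1$ and $N=2$ in (5), and using (11), we obtain
$$
\langle T\rangle=0,\qquad
\langle T^2\rangle=\sum_j\mu_2(a_j)\,\frac{Q(\mathbf a+2\mathbf e_j)}{Q(\mathbf a)}. \tag{12}
$$

Multiplying the density of $G_a$ by $x^2$ gives $a(a+1)$ times the density of $G_{a+2}$. So (11) and the case $N=0$ of the Lemma also give
$$
\Big\langle\sum_jx_j^2\Big\rangle=\sum_jw_j,\qquad
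w_j=a_j(a_j+1)\,\frac{Q(\mathbf a+2\mathbf e_j)}{Q(\mathbf a)}. \tag{13}
$$

In both (12) and (13), the terms with $j\le m-2$ vanish because $a_j+2=a_{j+2}$. For the remaining indices,
$$
\mu_2(a_j)=a_j(a_j+1)\,\psi'\big(n+\tfrac12\big).
$$
For $j=m-1$ this is (3), since $a_{m-1}+2=n+\frac12$. For $j=m$ it follows from (3) and (4). Comparing (12) with (13), and using (10), we conclude that
$$
\langle T^2\rangle=d(d+1)\,\psi'\big(n+\tfrac12\big)\,\mathbb EP. \tag{14}
$$

### Step 3. Returning to the entropy

Condition on $\boldsymbol\lambda$. By (10), the first two conditional moments of $T$ are given by (3), with $a$ replaced by $d$ and $c$ replaced by $c+S$. Thus $\langle T\rangle=0$ says that
$$
c+\mathbb ES=\psi(d+1), \tag{15}
$$
which is the known formula for the mean. By (15) and (4),
$$
\begin{aligned}
\frac{\langle T^2\rangle}{d(d+1)}
&=\mathbb E\big[(\psi(d+2)-c-S)^2\big]+\psi'(d+2)\\
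&=\operatorname{Var}S+\big(\psi(d+2)-\psi(d+1)\big)^2+\psi'(d+2)\\
&=\operatorname{Var}S+\psi'(d+1).
\end{aligned}
$$
Together with (14), this proves (2).

### Step 4. The mean purity

Since $a_{m-r}=n-\frac12-r$, the products defining $w_m$ and $w_{m-1}$ telescope:
$$
\begin{aligned}
w_m&=\frac{(2n-1)(2n+1)}4\prod_{r=1}^{m-1}\frac{(r+2)(2n-1-r)}{r\,(2n+1-r)}\\
&=\frac d{8n}(m+1)(2n-m+1)(2n+1),\\[6pt]
w_{m-1}&=-\frac{(2n-3)(2n-1)}4\cdot\frac{2n-2}{2n}\prod_{r=1}^{m-2}\frac{(r+2)(2n-3-r)}{r\,(2n-1-r)}\\
&=-\frac d{8n}(m-1)(2n-m-1)(2n-1).
\end{aligned}
$$
The factor $-(2n-2)/(2n)$ comes from the pair of indices $(m-1,m)$. When $m=1$ the term $w_{m-1}$ is absent, and its final expression is correspondingly $0$.

Now $(m\pm1)(2n-m\pm1)=2d\pm2n+1$. Hence (10) and (13) give
$$
\mathbb EP=\frac{(2d+2n+1)(2n+1)-(2d-2n+1)(2n-1)}{8n(d+1)}
=\frac{4n^2+2d+1}{4n(d+1)}.
$$
Substituting this into (2), with $2d=2mn-m^2$, gives (1). ∎

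## 4. Two by-products

Nothing in this section is needed for the theorem.

**The unconstrained variance.** We have $\sum_ix_i\ln x_i=T+c\theta$ and $\operatorname{Var}\theta=d$. By (10) and (15),
$$
\langle\theta T\rangle=d(d+1)\big(\psi(d+2)-\psi(d+1)\big)=d.
$$
Since $\langle T\rangle=0$, it follows that
$$
\operatorname{Var}\Big(\sum_ix_i\ln x_i\Big)
=d\Big[2\psi\big(n+\tfrac12\big)+\psi\big(n+\tfrac12\big)^2+\frac{4n^2+2d+1}{4n}\,\psi'\big(n+\tfrac12\big)\Big].
$$
This is the companion formula of [1], in its full range $\alpha>-1$.

**Moments of every order.** Keep $\mathbf a$ and $c$ as in Section 3.

**Corollary.** *Let $N\ge1$, and let $G_{d+N}$ be independent of $S$. Then*
$$
\mathbb E\big[(\ln G_{d+N}-c-S)^N\big]
=\frac{N!\,\Gamma(d)}{\Gamma(d+N)}
\sum_{\substack{|\mathbf k|=N\\ k_j=0\text{ for }j\le m-N}}
\frac{Q(\mathbf a+\mathbf k)}{Q(\mathbf a)}\prod_{j=1}^m\frac{\mu_{k_j}(a_j)}{k_j!}, \tag{16}
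$$
*where $\mu_k(a)=\Gamma(a)^{-1}(\partial_z-c)^k\,\Gamma(z)\big|_{z=a+k}$.*

**Proof.** By (10), the left side equals $\langle T^N\rangle\,\Gamma(d)/\Gamma(d+N)$. Apply (11) and (5). The expression for $\mu_k$ comes from differentiating Euler's integral.

It remains to justify the restriction on $\mathbf k$. Suppose that $Q(\mathbf a+\mathbf k)\neq0$, and let $j$ be the smallest index with $k_j>0$. The integers $i+k_i$ for $j\le i\le m$ are distinct, and each is at least $j+1$. Their sum is therefore at least $\sum_{i=j}^m(i+1)$. Hence $N\ge m-j+1$. ∎

The sum in (16) has at most $\binom{2N-1}{N}$ terms, whatever $m$ and $n$ are. Its left side is $(-1)^N\,\mathbb E[S^N]$ plus a linear combination of lower moments of $S$, with coefficients determined by $\mathbb E[(\ln G_z)^r]=\Gamma^{(r)}(z)/\Gamma(z)$. So (16) determines all moments and cumulants of $S$ in turn.

For example, when $m=n=2$ it gives $\langle T^3\rangle=\frac{39}2\psi''(\frac52)+\frac{192}5\psi'(\frac52)$. The third cumulant of $S$ is then
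$$
\psi''(3)-\tfrac{13}{16}\,\psi''\big(\tfrac52\big)-\tfrac{11}{160}\,\psi'\big(\tfrac52\big),
$$
in agreement with [7, Proposition 1].
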